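# Irreducible maps on all surfaces as labeled mobiles

Claude

*Autonomous unpublished manuscript*

**Abstract.** The mobiles of Bouttier, Di Francesco and Guitter are labeled trees which encode planar Eulerian maps with prescribed face degrees. We give an encoding of this kind on every closed surface, orientable or not, under a constraint on short cycles. For each $d\ge0$, essentially $d$-irreducible Eulerian maps are put in bijection with sequences of plane trees obeying explicit rules on labels and weights. This covers maps of any prescribed essential girth, for which bijections were known on the sphere and the torus only. The topology is carried by a bounded number of special half-edges. For $d=0$ on the sphere, the labels are geodesic distances and the original mobiles are recovered.

## 1. Preliminaries

### 1.1. Introduction

Many families of planar maps can be cut along canonical lines and unfolded into trees. The mobiles of Bouttier, Di Francesco and Guitter [1] achieve this for all planar Eulerian maps, with control on the degree of every face. Their bijection has since been extended in two directions: one may change the surface, or one may forbid short cycles. So far the two have been combined only on the torus.

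The obstacle is Euler's relation. Bijections for maps without short cycles distribute a prescribed weight to each vertex and face, and on a surface of negative Euler characteristic some weight is left over. One must find a canonical place for this excess. One must also choose among weightings which differ along non-contractible cycles. We make both choices greedily, during a single tour of the map.

### 1.2. Known results, aim of the paper

Throughout, $S$ is a compact connected surface without boundary, of Euler characteristic $\chi$. A *map* is a graph embedded in $S$ whose faces are open discs, considered up to homeomorphism. It is *Eulerian* if its faces are colored black and white, each edge having one side of each color. It is *rooted* if an edge is distinguished and directed. The faces along this edge are the black and white *root faces*. Ordinary maps are identified, by inflating their edges, with Eulerian maps whose black faces have degree 2.

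A *white region* $R$ is a set of faces and vertices which contains, with each vertex, all incident black faces and, with each black face, all adjacent white faces. Together with the edges of its black faces, it forms an open subset of $S$. If this subset is a disc, $R$ is a *white disc*. The *perimeter* $|\partial R|$ is the number of edges whose white face is in $R$ and whose black face is not.

Fix an integer $d\ge0$. A white disc is *short* if its perimeter is less than $d$, or if it equals $d$ and the disc is not a single face. A rooted Eulerian map is (essentially) *$d$-irreducible* if it has no short disc. On the sphere and the projective plane, we treat the white root face as a boundary and disregard the discs containing it.

For ordinary maps with $\chi\le0$, this is the usual notion: every cycle of the universal cover has length at least $d$, with equality only for face contours (Sect. 4.1). Forbidding white faces of degree $d$ gives the maps of essential girth at least $d+1$. Every map is $0$-irreducible.

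The bijection of [1] was extended to orientable surfaces by Chapuy [2], with one-face maps in place of trees. Ordinary maps on non-orientable surfaces were treated by Chapuy and Dołęga [3], Bettinelli [4], and Dołęga and Lepoutre [5]. None of these bijections controls the girth.

On the sphere, Bernardi and Fusy [6, 7] handled the girth of ordinary and Eulerian maps, and Bouttier and Guitter [8] handled irreducible maps. On the torus, Fusy and Lévêque [9] gave bijections for ordinary maps of given essential girth, under a restriction on the root face, and left higher genus open. Irreducible toroidal triangulations and quadrangulations were treated in [10] and [11]. The authors of [11] conjecture that a unified bijection exists for essentially irreducible toroidal $d$-angulations. In higher genus, Budd [12] enumerated irreducible maps with even degrees through generating functions.

Our aim is the following result, whose terms are defined in Sects. 2.1 and 3.1.

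**Theorem.** *For every surface $S$ and every integer $d\ge0$, there is an explicit bijection between rooted $d$-irreducible Eulerian maps on $S$ and well-labeled $d$-mobiles of type $S$. Black and white faces of degree $k$ become black and white nodes of degree $k$, and vertices become round nodes. The mobile consists of $r\le\max(1,-d\chi)$ plane trees and has at most $r+1-\chi$ special buds.*

This provides the bijections asked for in [9] and [11], with the proviso that we use plane trees where those papers use one-face maps.

Several ingredients come from earlier work. The weights are adapted from [7]. The tour of a spanning tree is Bernardi's [13]. Lemma 2 is a variant of the dissection of root polytopes by Jaeger trees, due to Kálmán and Tóthmérész [14]; we prove it in full since we need forests and non-orientable surfaces. Closing a plane tree by a non-planar matching is an idea of Fusy and Guitter [15], who treat maps of unfixed genus without cycle constraints. The cuts and merges by which we follow the topology are those of Tutte-like recursions [16].

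### 1.3. Plan of the paper

In Sect. 2 we encode maps which are already equipped with a suitable spanning forest. In Sect. 3 we show that irreducible maps are characterized by a canonical such forest, which proves the theorem, and we write equations for the generating functions. Sect. 4 treats essential girth, unconstrained maps and triangulations. Sect. 5 gathers some remarks and open questions.

## 2. The case of maps equipped with a forest

### 2.1. From maps to mobiles

**Forests.** Let $M$ be a rooted Eulerian map. Place a black or white node in each face, and regard the vertices as *round* nodes. Draw a *dual arc* across each edge, from the white node to the black one. Draw a *corner arc* from each black node to the vertex at each of its corners. This gives a directed graph $H$ embedded in $S$. By a *forest* we mean a spanning forest $F$ of $H$ in which each tree has a distinguished black node, its *root*.

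Let $\Gamma$ be the union of $F$ and of all dual arcs. The dual arcs form the dual map of $M$, which has one face around each vertex, and $F$ joins this vertex to at least one corner. Hence $\Gamma$ is a map on $S$. We call its corners *angles*. Each face of $\Gamma$ has exactly one round angle.

A corner arc outside $F$ runs inside a face of $\Gamma$, from a black angle, which we call *free*, to the round angle. A dual arc outside $F$ is cut into two *buds*: an *opening* bud at its white end and a *closing* bud at its black end.

**The tour.** We tour a tree of $F$ by following the boundary of a thin disc around it, given a starting half-arc at the root and a sense of rotation. The tour meets once each half-arc of $H$ and each angle attached to the tree. It ends with the angle preceding the starting half-arc.

We first *call* the node $x_0$ of the black root face. We tour its tree from the arc dual to the root edge, in the sense for which the last angle lies at the head of that edge. Further nodes are called by a rule given below. We stop at the first *fault*: either a called node is not the root of its tree, or an arc outside $F$ is met at its head before its tail.

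At a given time, an opening bud is *open* if it has been met and its partner has not. Consider the part of the face boundaries of $\Gamma$ drawn so far. It is made of the toured angles, linked along the edges of $F$ already followed and along the dual arcs whose two buds have been met. It consists of completed faces and of *strands*. A strand ends on a side of an open bud, at the starting point of the current tree, or at the current point.

Join the two strand ends at each open bud. This produces closed curves, called *holes*, and a *main path* going from the starting point to the current point over open buds $o_1,\dots,o_m$. The integer $m$ is the current *label*. The *length* of a hole is its number of open buds.

An opening bud raises the label by 1. At a closing bud with partner $o$, the current point gets linked to one side of $o$, and the main path resumes from the other side. There are four kinds of such steps.

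- **Regular step.** We have $o=o_m$, and the link is to the side facing the current point. A face is completed and the label becomes $m-1$.
- **Cut** $(\ell)$, with $1\le\ell<m$. We have $o=o_{m-\ell}$, and the link is to the side facing the current point. The last $\ell$ buds form a hole and the label becomes $m-1-\ell$.
- **Twist** $(p)$, with $1\le p\le m$. We have $o=o_p$, and the link is to the other side. The buds after $o_p$ are reversed and the label becomes $m-1$.
- **Merge** $(\text{hole},p,\pm)$. The bud $o$ is the $p$-th bud of a hole of length $\ell$. The sign is $+$ if the link is to the side by which the hole leaves $o$. The hole is absorbed into the main path and the label becomes $m-1+\ell$.

At the end of a tree the main path closes up, into a face if $m=0$ and into a hole of length $m$ otherwise. The label is then reset to 0. A hole keeps the direction and the order of buds that it had on the main path. Holes are listed in order of creation.

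If holes remain at the end of a tree, take the first bud of the last hole and call the black node carrying its partner. This node is not yet visited. We tour its tree from that closing bud, in the sense of rotation which makes the first step a merge with $p=1$ and sign $+$. We refer to this step as a *restart*.

If no hole remains, we stop. No dual arc then joins a visited node to an unvisited one, so all faces, and hence all trees, have been toured. We say that $F$ is *forward* if its tour has no fault.

**Label characterization.** A forward forest has the following property.

**(P)** The steps which complete a face are exactly those preceded by a round angle and then by a single black angle.

Indeed, each face is completed at one step, and the angle $\alpha$ toured just before is the last angle of that face. It is black. It is not free, since the head of its corner arc would be met later, in the same face. So $\alpha$ is adjacent to an edge leading to a round node. This edge precedes $\alpha$, because $\alpha$ is followed by a closing bud or by the starting half-arc. The tour has therefore come directly from the round angle of the face. Since each face has exactly one round angle, (P) follows.

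We now keep only the trees of $F$ with their buds, each tree being made plane by its sense of rotation, and we record the steps. This leads us to define a *mobile* as a non-empty sequence of plane trees with black, white and round nodes, obeying the following rules.

- **(i)** Each edge joins a black node to a white or round node. White nodes may carry opening buds, and black nodes closing buds. The buds and white–black edges at a node are its *sides*, and their number is its *degree*.
- **(ii)** Each tree is rooted at a side of a black node. This side is an edge in the first tree and a bud in the others. Around its black end, each edge to a round node is immediately followed either by the root side, in which case the edge is called *final*, or by another closing bud, which is called *regular*.
- **(iii)** The closing buds which are neither regular nor root sides are called *special*. Each carries an instruction: a cut, a twist or a merge, with its parameters.

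Read the contours of the trees in order. Perform a regular step at each regular bud, the instruction at each special bud, and a restart at each root bud. The mobile is *well-labeled* if it also satisfies:

- **(iv)** Every step can be performed, a tree has a final edge if and only if its last label is 0, and no hole remains at the end.

This condition involves only the labels and the lengths of the holes.

Let $\mu$ and $\tau$ be the numbers of special buds carrying a merge and a twist respectively. The *type* of the mobile is the surface of Euler characteristic

$$\chi=2-2\mu-\tau \tag{2.1}$$

which is orientable if and only if there is no twist and no merge of sign $-$.

By (P), a map with a forward forest yields a well-labeled mobile.

### 2.2. Converse construction

Start from a well-labeled mobile and thicken each tree into a disc. Follow the contours, maintaining the main path and the holes. At each closing bud, the prescribed step designates an open bud and one of its sides, hence one way of attaching a band between the two buds. The restarts make the result connected. Capping its boundary circles, we obtain a map $\Gamma$ on a closed surface.

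Faces are completed exactly at the regular buds and at the ends of trees having a final edge. By (ii) and (iv), these steps correspond one-to-one to the round angles, each of which lies in the face being completed. So each face of $\Gamma$ has exactly one round angle.

Now erase the round nodes and their edges. The faces around a round node are distinct, and they merge into an open disc. We are left with a bipartite map, whose dual is an Eulerian map $M$. Its vertices are the round nodes, and the trees form a forest $F$ of its graph $H$. We root $M$ at the edge dual to the first root side, directed toward the last angle of the first tree.

### 2.3. Proof of the bijection

**Proposition 1.** *The two constructions are inverse bijections between rooted Eulerian maps on $S$ equipped with a forward forest and well-labeled mobiles of type $S$.*

*Proof.* The steps recorded from $(M,F)$ specify how each dual arc outside $F$ is attached. So Sect. 2.2 rebuilds $\Gamma$, and with it $(M,F)$.

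Conversely, let $(M,F)$ be built from a mobile. Each dual arc outside $F$ is met first at its opening bud. In each face of $\Gamma$, the only angle toured after the round angle is not free, so each corner arc outside $F$ is also met first at its tail. The root buds obey the calling rule. Hence $F$ is forward, and its tour returns the given mobile.

It remains to identify the surface. Suppose there are $r$ trees, $h$ of which end with a positive label, $\rho$ regular buds and $c$ cuts. Each hole is created once and absorbed once, so

$$c+h=\mu+r-1. \tag{2.2}$$

The map $\Gamma$ has $\rho+c+\tau+\mu+r-1$ edges outside $F$, and $\rho+r-h$ faces. Euler's relation then gives (2.1).

As long as there has been no twist and no negative merge, the main path and the holes run in the direction of the tour, and all bands respect the orientations of the discs. The first twist or negative merge attaches an orientation-reversing band to a connected oriented surface. This proves the statement on orientability. ∎

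## 3. General case: irreducible maps with prescribed face degrees

### 3.1. From irreducible maps to weighted mobiles

**Supplies.** Give each node of $H$ a *supply*

$$\beta=\begin{cases}k-d&\text{for a white node of degree }k,\\ d(k-1)-k&\text{for a black node of degree }k,\\ -d&\text{for a round node.}\end{cases} \tag{3.1}$$

If $\chi>0$, add $d\chi$ to the supply of the white root face.

White regions are exactly the sets of nodes which no arc enters. The edges inside a white region $R$ are those of its black faces. Writing $\chi(R)$ for the Euler characteristic of the open set $R$, we therefore have

$$\beta(R)=|\partial R|-d\,\chi(R). \tag{3.2}$$

The term $d\chi$ must be added if $\chi>0$ and $R$ contains the white root face. The total supply is $\sigma=d\max(-\chi,0)$.

To break ties, call a white node *neutral* if its supply is 0. Let $n$ be the number of nodes and set $\beta'=\beta+\pi/(2n^2)$. Here $\pi=1$ on neutral nodes and $\pi=-n$ on all other nodes, except that $\pi(x_0)=n^2$ when $\sigma=0$. For every non-empty set $X$ of nodes, we have $\beta'(X)\neq0$ and

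$$\beta'(X)>0\iff\begin{cases}\beta(X)>0,\quad\text{or}\\ \beta(X)=0\text{ and all nodes of }X\text{ are neutral},\quad\text{or}\\ \beta(X)=0,\ \sigma=0\text{ and }x_0\in X.\end{cases} \tag{3.3}$$

We call $M$ *admissible* if $\beta'(R)>0$ for every non-empty white region $R$.

**Lemma 1.** *Unless $\chi=0<d$, a map is admissible if and only if it is $d$-irreducible. If $\chi=0<d$, it is admissible if and only if all its short discs have perimeter $d$ and contain $x_0$.*

*Proof.* The components of a white region are white regions, so we may take $R$ connected. If $R\ne S$, then $\chi(R)\le1$, with equality only for a disc. Note also that if $|\partial R|=0$, then $R$ contains all faces, including $x_0$.

Suppose that $\chi>0$ and that $R$ contains the white root face. Then $\chi(R)\le\chi$, so $\beta(R)\ge|\partial R|$. Since $\sigma=0$, (3.3) gives $\beta'(R)>0$. We exclude this case from now on.

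If $R$ is not a disc, then $\chi(R)\le0$ and again $\beta(R)\ge|\partial R|$. When $|\partial R|=0$, we moreover have $\chi(R)\le\chi$, hence $\beta(R)\ge\sigma$. So $\beta'(R)>0$.

If $R$ is a disc, then $\beta(R)=|\partial R|-d$. By (3.3), $\beta'(R)>0$ if and only if $R$ is not short, or else $|\partial R|=d$, $\sigma=0$ and $x_0\in R$. In the latter situation $R$ contains the white root face, so $\chi\le0$. A disc then has positive perimeter, so $d>0$, and $\sigma=0$ forces $\chi=0$. ∎

**The canonical forest.** Form $H^+$ by adding to $H$ a node $\infty$ and an arc from each black node to $\infty$. Joining the roots to $\infty$ identifies forests with spanning trees of $H^+$.

A *flow* is a real function on the arcs of $H^+$ with net outflow $\beta'(x)$ at each node $x\ne\infty$. Each spanning tree supports exactly one flow. On a tree arc which separates a set $X$ from $\infty$, its value is $\beta'(X)$ if the arc points out of $X$, and $-\beta'(X)$ otherwise. This value is never zero. We call the forest *positive* if all these values are positive.

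**Lemma 2.** *A map has a positive forest if and only if it is admissible. In that case exactly one positive forest is forward.*

*Proof.* We use Gale's theorem [17]: in a finite directed graph with supplies summing to zero, a non-negative flow exists if and only if every set of nodes which no arc enters has non-negative total supply.

In $H^+$, such a set is either a white region, or contains $\infty$ and all faces. In the second case its complement consists of round nodes, whose supplies are negative, and the condition holds. So a non-negative flow exists if and only if $M$ is admissible. A non-negative flow of minimal support has no cycle in its support, since we could push flow around that cycle until an arc vanishes. It is thus supported by a spanning tree, which is positive.

*Existence of a forward forest.* We regard calling a node $x$ as meeting the arc $x\to\infty$ at its head. Every fault then consists in meeting a non-tree arc first at its head.

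Along the tour, write a letter each time an arc is met for the first time. Write 1 for a tree arc met at its tail or a non-tree arc met at its head, and write 0 otherwise. Two tours coincide as long as their words agree. Let $T$ be a positive tree whose word is lexicographically smallest. Suppose that its tour ends with a fault at an arc $a$, directed from $v$ to $u$.

The arc $a$ closes a cycle in $T$. This cycle follows $a$, climbs from $u$ toward $\infty$, and then descends to $v$. The arcs of the climbing part were first met at their end closer to $\infty$. So those which point against the cycle were first met at their tail. The arcs of the descending part have not been met. Otherwise the subtree which they enter, and which does not contain $u$, would have been toured entirely, including the tail of $a$.

Since $H^+$ has no directed cycle, some arc points against the cycle. Push flow around the cycle until one such arc $a'$ vanishes. The tree $T'=T+a-a'$ carries a non-negative flow, so it is positive. If $a'$ was met before $a$, the words of $T$ and $T'$ first differ at $a'$. Otherwise they first differ at $a$. In both cases $T$ has a 1 and $T'$ has a 0, a contradiction.

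*Uniqueness.* Let $T\neq T'$ be forward and positive, with flows $\varphi$ and $\varphi'$. Their tours first differ at an arc $a$ met for the first time. As there is no fault, it is met at its tail. Say that $a\in T$ and $a\notin T'$, and let $X$ be the set of nodes below $a$ in $T$.

We have $\beta'(X)=-\varphi(a)<0$, so $\varphi'$ is positive on some arc $a'$ entering $X$. This arc is not $a$, so it is not in $T$. In the tour of $T$, its head is met during the tour of $X$, which immediately follows $a$. Its tail is met earlier and lies outside $X$, so it is met before $a$. The two tours coincide at that time, so $a'\notin T'$. This contradicts $\varphi'(a')>0$. ∎

**Weight characterization.** Give each edge of a forest the *weight* $\pm\beta(X)$, defined like the flow but with $\beta$ in place of $\beta'$. Define the *excess* of a tree as its total supply. The excesses sum to $\sigma$.

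A subtree made only of neutral nodes is a single white node. A subtree hanging below an edge never contains $x_0$ when $x_0$ is a root. By (3.3), a forward forest is therefore positive if and only if it obeys the following rule.

- **(v)** The weights are non-negative integers, subject to these conditions.
  - They sum to $d$ at a round node.
  - They sum to $k-d$ at a white node of degree $k$. If $\chi>0$, this becomes $k-d+d\chi$ at the white end of the first root side.
  - At a black node of degree $k$, the weights of the edges to round nodes, minus those of the edges to white nodes, sum to $d(k-1)-k-s$. Here $s$ is the excess if the node is a root, and $s=0$ otherwise.
  - An edge from a round parent to a black child has positive weight. So does an edge from a black parent to a white child which itself has children.
  - If $d>0>\chi$, all excesses are positive. Otherwise there is a single tree.

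The weights are determined by the trees and are not additional data.

The torus and the Klein bottle require one more rule. Consider an edge from a black parent to a round child. Let $X$ be the subtree below it and let $j$ be the label when the contour leaves $X$. We call the edge *sealed* if, during the tour of $X$, the label stays at least $j$, every twist has $p>j$, and every hole created is merged again.

- **(vi)** If $\chi=0<d$, no edge of weight 0 is sealed.

A *well-labeled $d$-mobile* is a mobile obeying (i)–(vi). To a $d$-irreducible map we associate the mobile of its unique positive forward forest.

### 3.2. Inverse construction

Start from a mobile obeying (i)–(v). Sect. 2.2 produces a map $M$ with a forward forest. By (v) this forest is positive. By Lemma 2, $M$ is admissible and the forest is its canonical one. Together with Proposition 1, this shows that admissible maps on $S$ are in bijection with mobiles of type $S$ obeying (i)–(v).

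If $\sigma>0$, the excesses are positive integers with sum $-d\chi$, so $r\le-d\chi$. Otherwise $r=1$. By (2.1) and (2.2), the number of special buds satisfies
$$c+\mu+\tau\le2\mu+\tau+r-1=r+1-\chi.$$

By Lemma 1, the theorem is now proved unless $\chi=0<d$. That case is settled by the next lemma.

**Lemma 3.** *Let $\chi=0<d$. An admissible map has a short disc if and only if its mobile has a sealed edge of weight 0.*

*Proof.* There is a single tree, of excess 0. So for a white region $R$, the supply $\beta(R)$ is the total weight of the tree arcs leaving $R$. By Lemma 1 and (3.2), a short disc exists if and only if some white region $R\ne S$ contains $x_0$ and has $\beta(R)=0$. Indeed, the component of $x_0$ in such a region has supply 0 and is a disc of perimeter $d$.

Suppose first that an edge of weight 0 is sealed, with subtree $X$. None of the first $j$ buds of the main path is closed during the tour of $X$. When the contour leaves $X$, all open buds, and all strands but the current one, are thus as they were on entering $X$. Consequently every opening bud of $X$ has its partner in $X$. Moreover, every angle of $X$ lies either in a face completed within $X$ or on the current strand. In both cases its face has its round angle in $X$. Hence no arc leaves $X$, and the complement of $X$ is a region $R$ as above.

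Conversely, let $R$ be such a region and $Y$ its complement. Every tree arc between them points from $R$ to $Y$ and has weight 0. By (v), a node of $R$ whose parent is in $Y$ is a white node without children.

Take the last edge of the tour which has its parent in $R$ and its child in $Y$, and let $X$ be the subtree below it. All nodes of $X$ are in $Y$, except possibly some childless white nodes. All other nodes of $Y$ are toured before $X$. An arc with tail in $Y$ has its head in $Y$, and the forest is forward. So every arc with tail in $X\cap Y$ has its head in $X$. In particular, any face of $\Gamma$ containing a black angle of $X$ has its round angle in $X$.

Stop the tour as it is about to leave $X$. By (P), such a face is already completed, unless its round angle is the one just toured, in which case the next step closes the current strand into this face. We obtain:

$(*)$ A strand containing a black angle of $X$ is the current strand, and the angle just toured is round.

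The top node of $X$ is the head of an arc, so it is not white. By $(*)$ it is not black. Hence it is round.

No bud of $X$ is open. Otherwise take a maximal run of consecutive open buds at a white node of $X$. From each of its two ends, a strand leads to a black angle of $X$. But by $(*)$ both would be the current strand, which has at most one end at an open bud.

It follows that the other strands contain no angle of $X$ and no band attached during its tour. They are therefore unchanged since the entrance into $X$. So the remaining holes are older than $X$. Likewise, the $j$ buds of the main path were already its first $j$ buds at the entrance. None of them has been closed, so the label stayed at least $j$ and every twist had $p>j$. The edge above $X$ is sealed, and it has weight 0. ∎

### 3.3. Generating functions

Attach weights $g_k$ and $\tilde g_k$ to white and black faces of degree $k$, and $t$ to vertices. We use operators acting from left to right on formal states $\langle m;\ell_1,\dots,\ell_q|$, which record the label and the lengths of the holes.

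Let $O$, $C$ and $N$ perform an opening step, a regular step and a restart. Let $Z$ be the sum of all instructions, with a factor $u$ per twist and $u^2$ per merge. Let $E$ end a tree with positive label, and let $\Pi$ project on label 0. A step which cannot be performed gives 0.

We generate subtrees according to the weight of their top edge. We write $W_w$ if the top node is white and $V_w$ if it is round. If it is black, we write $B_w$ or $D_w$ according as its parent is white or round. Rules (ii) and (v) give $W_0=g_dO^{d-1}$, read as 0 if $d=0$, and

$$\begin{aligned}
W_w&=\sum_k g_k\,[z^{k-d-w}]\Big(O+\sum_{y\ge0}z^yB_y\Big)^{k-1}\qquad(w\ge1),\\
V_w&=t\,[z^{d-w}]\Big(1-\sum_{x\ge1}z^xD_x\Big)^{-1},\\
B_w&=\sum_k\tilde g_k\,[z^{d(k-1)-k+w}]\,P^{k-1},\qquad
D_w=C\sum_k\tilde g_k\,[z^{d(k-1)-k-w}]\,P^{k-1},
\end{aligned} \tag{3.4}$$

where
$$J=\sum_{y\ge0}z^{-y}W_y,\qquad P=Z+J+\sum_{x\ge0}z^xV_xC.$$
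This system determines its unknowns order by order.

A tree of excess $s$ whose root side is generated by $A\in\{J,N\}$ contributes
$$T_s(A)=\sum_k\tilde g_k\,[z^{d(k-1)-k-s}]\;A\,P^{k-1}\Big(E+\sum_{x\ge0}z^xV_x\Pi\Big).$$

Set $T=\sum_{s\ge1}T_s$, and let $\langle0|$ be the state with label 0 and no hole. For $d>0>\chi$, the rooted $d$-irreducible maps of Euler characteristic $\chi$ are generated by

$$[u^{2-\chi}]\ \langle0|\,T(J)\,\big(1-T(N)\big)^{-1}|0\rangle. \tag{3.5}$$

For $d=0$ and any $\chi$, they are generated by $[u^{2-\chi}]\langle0|T_0(J)|0\rangle$. Orientable maps are obtained by omitting twists and negative merges from $Z$.

## 4. Some particular cases of interest

### 4.1. Maps of prescribed essential girth

Let $\chi\le0$ and $d>0$, so that the universal cover is a plane. We claim that $M$ has a short disc if and only if its lift has a finite short disc. A disc of $M$ lifts to a disc of the same perimeter, which gives one direction.

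Conversely, let $M$ be $d$-irreducible. By (3.2), every white region of $M$ has $\beta\ge0$, with equality only for $S$ and for sets of neutral faces. Let $\tilde R$ be a finite white disc of the lift, and let $f(x)$ be the number of lifts of the node $x$ which it contains. The function $f$ does not increase along arcs. So the sets $R_i=\{f\ge i\}$ are white regions, and
$$|\partial\tilde R|-d=\sum_{i\ge1}\beta(R_i)\ge0.$$

In case of equality, $f$ is constant on black and round nodes. Then $\tilde R$ contains all the vertices of each of its black faces, as well as all the black faces at each of its vertices. Being finite, it contains no black face, and so it is a single white face. This proves the claim.

In the plane, a finite white disc can be filled in to one bounded by a simple cycle, without increasing its perimeter. For ordinary maps we thus recover the usual definition of essential irreducibility. In particular, maps of essential girth at least $d+1$ correspond to the $d$-mobiles whose black nodes have degree 2 and which have no white node of degree $d$.

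### 4.2. Maps without constraint

For $d=0$ the mobile is a single plane tree. Its round nodes are leaves, and it has exactly $2-\chi$ special buds.

As an example, take ordinary maps with two edges and one face. Writing O and K for opening and closing buds, the contour reads OKOK or OOKK. Each K is regular or special.

- The word OKOK gives one map on the sphere, two on the projective plane and one on the Klein bottle.
- The word OOKK gives one, three and three maps on these surfaces, and one on the torus.

The totals $2,5,4,1$ are the known ones.

Suppose now that $S$ is orientable, and direct all edges like the root edge, with their black face on the same side. The main path is then a directed walk from the head $v_0$ of the root edge to the current vertex. Set $\omega(e)=1-w(e)$, where $w(e)$ is the weight of the arc dual to $e$, taken as 0 outside the tree. By (v), $\omega$ sums to zero around every face. Moreover $\omega\le1$, with equality along the main path. Hence the main path is a shortest directed walk in its homology class.

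On the sphere, the label at a round node is therefore its oriented geodesic distance from $v_0$, and $\omega(e)$ is the increment of this distance along $e$. The white–black edges of positive weight are the flagged edges of [1]. Detach each white–black edge of weight 0 from its white end, and attach it to the head of the edge of $M$ that it crosses. After deleting the buds and $v_0$, we obtain the mobile of [1] with origin $v_0$, up to a reflection and an exchange of colors.

### 4.3. Irreducible triangulations

Take $d=3$ and $\chi\le0$, with black nodes of degree 2 and white nodes of degree 3. Each white node is then childless and carries two opening buds. Each non-root black node hangs from a round node by an edge of weight 1, and its first side is a regular bud. Its other side is an edge to a white node, a special bud, or a regular bud preceded by a round child with three children. For $\chi<0$ every excess equals 1, so there are exactly $-3\chi$ trees.

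Small cases can be checked by hand. For $\chi=-1$ and one vertex, there are seven possible sequences of three trees. They admit respectively $41,30,14,21,8,10$ and $4$ choices of instructions. The total, 128, is the number of rooted one-face cubic maps on this surface [18].

On the torus there is one mobile with one round node. With two round nodes, eight mobiles obey (i)–(v), and two of them violate (vi). The resulting counts 1 and 6 agree with [10].

## 5. Conclusion

We have encoded Eulerian maps with prescribed face degrees by plane trees, on every surface and for every order of irreducibility. We end with two remarks.

**Coding.** For fixed $S$ and $d$, a map with $n$ edges is determined by a bounded number of plane trees and $O(\log n)$ bits of instructions. The canonical forest can be found in polynomial time. By the uniqueness argument of Lemma 2, an arc first met at its tail is left out exactly when some non-negative flow vanishes on it and on the arcs already left out. This takes one flow computation per arc.

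**Open questions.** On the projective plane, our bijection does not constrain the discs containing the white root face. Away from the sphere, the labels are not geodesic distances in general, even for $d=0$. We do not know whether a bijection in positive genus can record both the girth and the distances from an origin. Finally, we have not solved the system (3.4). It would be interesting to derive from it the polynomial formulas of [12], together with their analogues for Eulerian and non-orientable maps.
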